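\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\begin{document}
\title{Products of simplices in subsets of $[N]^d$ with $N^{(1-c)d}$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a product of simplices with rational squared edge lengths, such as an equilateral triangle, a square or a cube. We show that every subset of $\{1,\dots,N\}^d$ with at least $N^{(1-c)d}$ points contains a similar copy of $P$. Here $c>0$ depends only on $P$, and $N$ and $d$ need only exceed constants depending on $P$. No such bound holds for a configuration that does not lie on a sphere.
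\end{abstract}

\section{Introduction}

Ellenberg and Gijswijt \cite{EG} proved that a subset of $\mathbb{F}_q^d$ free of three-term progressions has at most $q^{(1-c)d}$ elements, so the saving in the exponent is proportional to the dimension. In the integers, Behrend's example \cite{Behrend} rules out any power saving for progressions. We ask which configurations obey a bound of Ellenberg--Gijswijt type in the grid $[N]^d=\{1,\dots,N\}^d$, if similar copies are allowed. A similar copy of $P$ is its image under a map that multiplies all distances by one positive factor.

For a lattice configuration, the bound $o(N^d)$ follows from the theorem of Furstenberg and Katznelson \cite{FK}. Magyar \cite{Magyar} found copies of simplices at prescribed large scales in lattice sets of positive density, and Lyall and Magyar \cite{LM} extended this to products of simplices by hypergraph regularity. Recently Lott, Magyar and Ponagandla \cite{LMP} obtained a power saving for a single lattice simplex with $K$ points: if $d\ge 4K+4$, a subset of $[N]^d$ with no similar copy has at most $CN^{d-c}$ points, where $C$ and $c$ depend on the simplex and on $d$.

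In a different regime, Frankl and Rödl \cite{FR} showed that every product of simplices has a congruent copy in each subset of relative density $(1+\varepsilon)^{-d}$ of a suitable finite set in $\R^d$. Their saving is exponential in $d$, but with a fixed base. We obtain both kinds of saving at once. By a \emph{rational simplex} we mean an affinely independent set of at least two points whose squared distances are rational.

\begin{theorem}\label{main}
Let $P$ be a Cartesian product of finitely many rational simplices. There are $c>0$, $d_0$ and $N_0$, depending only on $P$, with the following property. If $d\ge d_0$ and $N\ge N_0$, then every $A\subset[N]^d$ with
\[|A|\ge N^{(1-c)d}\]
contains a similar copy of $P$.
\end{theorem}

Up to scaling, the squared distances must be rational for any copy to exist in $\Z^d$. To our knowledge, a saving $N^{-cd}$ is new even for the equilateral triangle, and no power saving was known for the square in any dimension. Our $d_0$ is large, so we do not improve the range of dimensions in \cite{LMP}.

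The proof adapts the argument by which Fraser \cite{Fraser} finds progressions in subsets of $\mathbb{F}_q^\infty$ of large Fourier dimension. At one coarse scale, he converts a density theorem with an exponential saving into a Varnavides-type count of approximate configurations, which loses only a small power. The finer scales form a Fourier-analytic error term, which gains a fixed power and can be summed. In our setting, concentration of measure replaces the theorem of Ellenberg and Gijswijt. The Fourier decay comes from spheres, since the set has none of its own, and a scale consists of a modulus as well as a length.

We borrow several other ideas. Splitting a simplex into an approximate part and a nearly regular part that lies in a box is due to Frankl and Rödl \cite{FR}. Concentration of measure was used for Euclidean Ramsey problems in \cite{MR}. Our decomposition of the discrete sphere follows \cite{MSW}. The sign of the Fourier transform of the sphere is exploited in \cite{OV}, and the positivity of Gaussian box forms in \cite{DK}. Passing to a scale of maximal weighted density appears in \cite{IM}. What we add is a single energy that selects the same dilation for all parts of the configuration, together with a box whose sides adapt to the approximate copy and correct it exactly.

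We first set up the weights with which configurations will be counted.

\section{Fourier Analysis and Weights on $\Z^n$}

\subsection{Scales and weights}

Write $e(x)=e^{2\pi ix}$ and $\hat f(\xi)=\sum_{x\in\Z^n}f(x)e(x\cdot\xi)$. A \emph{weight} on $k$ points is a function $w:(\Z^n)^k\to[0,\infty)$. For finite $F\subset\Z^n$ put
\[w[F]=\sum_{z\in F^k}w(z).\]

A \emph{scale} is a pair $(q,\ell)$ with $q$ a positive integer and $\ell>0$. A \emph{refinement} is a pair of integers $\iota=(p,h)$ with $p\ge1$ and $h\ge0$. It sends $(q,\ell)$ to $(pq,2^{-h}\ell)$, and its size is $|\iota|=p2^h$. Refinements can be composed, and their sizes multiply. We denote the trivial refinement by $1$. For $a\ge2$,
\begin{equation}\label{sums}
\sum_\iota|\iota|^{-a}\le3,\qquad\sum_{\iota\ne1}|\iota|^{-a}\le12\cdot2^{-a}.
\end{equation}
We use two families of weights $W=W_{q,\ell}$. In each case $W^\iota$ is the weight at the refined scale.

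\emph{Cell weights.} Here $k\ge2$ and $\ell$ is an integer power of $2$. A cell is a nonempty intersection of a residue class of $\Z^n$ modulo $2q$ with a half-open dyadic cube of side $\ell$. Put $W(z_1,\dots,z_k)=|Z|^{1-k}$ if all the $z_i$ lie in one cell $Z$, and $W=0$ otherwise. Thus
\[W[F]=\sum_Z|Z|\left(\frac{|F\cap Z|}{|Z|}\right)^k.\]

\emph{Heat weights.} Here $k=2$. Let $K_{q,\ell}$ be the law of the continuous-time simple random walk on $q\Z^n$, run until each coordinate has variance $\ell^2$. Its Fourier transform is
\[H_{q,\ell}(\xi)=\exp\Big(-\frac{2\ell^2}{q^2}\sum_{s=1}^n\sin^2(\pi q\xi_s)\Big).\]
Put $W(z_1,z_2)=K_{q,\ell}(z_1-z_2)$, so that $W[F]=\int_{[0,1]^n}H_{q,\ell}|\widehat{1_F}|^2$.

\begin{lemma}\label{basic}
Both families have the following properties.
\begin{enumerate}
\item[(a)] For each $z_1$, the sum of $W(z_1,\dots,z_k)$ over $z_2,\dots,z_k$ is $1$.
\item[(b)] $W[F]\le W^\iota[F]$ for every refinement $\iota$.
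\item[(c)] If $q=1$, $\ell>N$ and $F\subset[N]^n$, then $W[F]\ge(12\ell)^{-(k-1)n}|F|^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. For cell weights, (b) is Jensen's inequality. So is (c), since $F$ lies in one dyadic cube of side $\ell$.

For heat weights, the inequality $|\sin p\theta|\le p|\sin\theta|$ shows that $H_{q,\ell}$ increases pointwise under refinement, which gives (b). For (c), note that $W[F]=\|K_{1,\ell/\sqrt2}*1_F\|_2^2$. By Chebyshev's inequality in each coordinate, this convolution has mass at least $2^{-n}|F|$ on $[1-\ell,N+\ell]^n$. That box contains at most $(3\ell)^n$ lattice points, and Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{Comparison with Gaussians}

Let
\[\Phi_{q,\ell}(\xi)=\sum_{y\in q^{-1}\Z^n}e^{-2\pi^2\ell^2|\xi-y|^2}.\]
If $\|\xi\|$ is the distance from $\xi$ to $q^{-1}\Z^n$, then $e^{-2\pi^2\ell^2\|\xi\|^2}\le H_{q,\ell}(\xi)\le e^{-8\ell^2\|\xi\|^2}$. It follows that
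\begin{equation}\label{compare}
H_{q,2\ell}\le\Phi_{q,\ell}\le(1+q/\ell)^nH_{q,\ell/2}.
\end{equation}
For the first inequality, keep only the largest term of $\Phi_{q,\ell}$. For the second, extract $e^{-\pi^2\ell^2\|\xi\|^2}$ from every term. What remains is at most a product of $n$ sums of the form $\sum_{y\in q^{-1}\Z}e^{-\pi^2\ell^2(\xi_s-y)^2}$, each of which is at most $1+q/\ell$ by comparison with an integral.

\subsection{Controlled weights}

The next definition describes a count with a main term at one scale and a summable error from the finer scales.

\begin{definition}
Let $C\ge1$ and $\kappa>0$. A weight $\Pi$ is \emph{$(C,\kappa)$-controlled} by $W=W_{q,\ell}$ if, for every finite $F\subset\Z^n$,
\begin{align}
\Pi[F]&\ge C^{-n}\Big(W[F]-\sum_{\iota\ne1}|\iota|^{-\kappa n}W^\iota[F]\Big),\label{lower}\\
\Pi[F]&\le C^n\sum_\iota|\iota|^{-\kappa n}W^\iota[F].\label{upper}
\end{align}
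\end{definition}
Since $\Pi\ge0$, this property persists if $C$ is increased or $\kappa$ is decreased.

\section{A Varnavides-type theorem for approximate copies}

Fix points $v_1,\dots,v_k$ in a Euclidean space, with $k\ge2$, and fix $\eta>0$. We first find one approximate copy of these points in any set of exponentially small density. We then turn this into a count.

\begin{lemma}\label{onecopy}
For every sufficiently small $\tau>0$ there are $\kappa_0>0$ and a power of two $M\ge2$ such that the following holds for all large $n$. Divide $[0,1)^n$ into $M^n$ equal half-open cubes, and let $\mathcal U$ be a family of at least $e^{-\kappa_0n}M^n$ of them. Then there are $Q_1,\dots,Q_k\in\mathcal U$ such that
\[\big||z_i-z_j|^2-\tau n|v_i-v_j|^2\big|\le\eta\tau n\quad\text{whenever }z_i\in Q_i,\ z_j\in Q_j.\]
\end{lemma}
\begin{proof}
Let $y$ be uniform on $[0,2)$, and let $g$ be an independent standard Gaussian vector in the span of the $v_i$. Put
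\[y_i=\operatorname{dist}(y+\sqrt\tau\,g\cdot v_i,\,2\Z).\]
Each $y_i$ is uniform on $[0,1]$. The ratio $(y_i-y_j)^2/\tau$ is at most $(g\cdot(v_i-v_j))^2$, and almost surely equals it once $\tau$ is small. By dominated convergence, for small $\tau$ its expectation is within $\eta/4$ of $|v_i-v_j|^2$.

Fix such a $\tau$. Use $n$ independent copies of $(y_1,\dots,y_k)$ as the coordinates of points $Y_1,\dots,Y_k\in[0,1)^n$. With probability tending to $1$,
\begin{equation}\label{lln}
\big||Y_i-Y_j|^2-\tau n|v_i-v_j|^2\big|\le\eta\tau n/2\quad\text{for all }i,j.
\end{equation}

Let $D(Y)$ be the least number of coordinates of $Y$ that must be changed to move it into $\bigcup\mathcal U$. Changing one coordinate changes $D$ by at most $1$. For uniform $Y$, the bounded differences inequality \cite{McD} therefore bounds each of the probabilities of $D\ge\E D+u$ and $D\le\E D-u$ by $e^{-2u^2/n}$. Since $D=0$ has probability at least $e^{-\kappa_0n}$, we get $\E D\le n\sqrt{\kappa_0}$. Hence $D\le2n\sqrt{\kappa_0}$ with probability tending to $1$.

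Choose an outcome for which \eqref{lln} holds and every $Y_i$ can be moved into some $Q_i\in\mathcal U$ by changing at most $2n\sqrt{\kappa_0}$ coordinates. These changes alter each squared distance by at most $4n\sqrt{\kappa_0}$. Moving within the cubes alters it by at most a further $4n/M$. It suffices to have chosen $\kappa_0$ and $M$ with $4\sqrt{\kappa_0}+4/M\le\eta\tau/2$.
\end{proof}

\begin{lemma}\label{varn}
Let $\tau$ be as in Lemma \ref{onecopy}. There are $C,\kappa,n_0,\ell_0$ with the following property. Let $n\ge n_0$, and let $W=W_{q,\ell}$ be a cell weight on $k$ points with $\ell\ge\ell_0q$. Let $\Pi$ be its restriction to the tuples satisfying
\[\big||z_i-z_j|^2-\tau n\ell^2|v_i-v_j|^2\big|\le\eta\tau n\ell^2\quad\text{for all }i,j.\]
Then $\Pi$ is $(C,\kappa)$-controlled by $W$.
\end{lemma}
\begin{proof}
The bound \eqref{upper} holds because $\Pi\le W$. For \eqref{lower}, let $\iota=(1,\log_2M)$. This refinement divides each cell $Z$ into $M^n$ cells $Z_u$. Put $w_u=|Z_u|/|Z|$. Then $w_u=M^{-n}(1+O(Mq/\ell))^n$, so if $\ell_0$ is large,
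\[e^{-\kappa_0n/4}\le w_uM^n\le e^{\kappa_0n/4}.\]
Let $\alpha$ and $\alpha_u$ be the densities of $F$ in $Z$ and $Z_u$. Call $Z$ \emph{flat} if $\alpha>0$ and
\[\sum_uw_u\alpha_u^k\le e^{\kappa_0n/4}\alpha^k.\]
The cells that are not flat contribute at most $e^{-\kappa_0n/4}W^\iota[F]$ to $W[F]$.

Suppose $Z$ is flat, and let $\mathcal U=\{u:\alpha_u\ge\alpha/2\}$. Then $\sum_{u\in\mathcal U}w_u\alpha_u\ge\alpha/2$, so Hölder's inequality gives $\sum_{u\in\mathcal U}w_u\ge e^{-\kappa_0n/4}/4$. For large $n$ this implies $|\mathcal U|\ge e^{-\kappa_0n}M^n$.

Lemma \ref{onecopy}, dilated by $\ell$, now provides $u_1,\dots,u_k\in\mathcal U$ such that $\Pi=W$ on $Z_{u_1}\times\dots\times Z_{u_k}$. Each $Z_{u_i}$ contains at least $\frac12\alpha e^{-\kappa_0n/4}M^{-n}|Z|$ points of $F$. So $Z$ contributes at least $C^{-n}|Z|\alpha^k$ to $\Pi[F]$, where $C=(2e^{\kappa_0/4}M)^k$. Summing over the flat cells gives
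\[\Pi[F]\ge C^{-n}\big(W[F]-e^{-\kappa_0n/4}W^\iota[F]\big).\]
This implies \eqref{lower} with $\kappa=\kappa_0/(4\log M)$.
\end{proof}

\section{Exact Distances in $\Z^n$}

\subsection{Decomposing the sphere}

For pairs of points, we can prescribe the distance exactly.

\begin{lemma}\label{sphere}
There are absolute constants $C,\kappa,n_0,\ell_0$ with the following property. Suppose that $n\ge n_0$, $\ell\ge\ell_0q$, and
\[T\in2q^2\Z,\qquad n\ell^2/256\le T\le n\ell^2/16.\]
Then some weight supported on $\{|z_1-z_2|^2=T\}$ is $(C,\kappa)$-controlled by the heat weight $W_{q,\ell}$.
\end{lemma}

The proof occupies this section. We work on each residue class modulo $q$ separately and dilate by $1/q$, so we may assume $q=1$. Throughout, $n$ and $\ell$ are larger than suitable absolute constants, and $H^\iota$ denotes $H_{1,\ell}$ at the refined scale.

Let $\lambda=\sqrt{T/n}$, so that $\ell/16\le\lambda\le\ell/4$. Define
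\[S(x)=4\pi\lambda^2(2\pi\lambda^2)^{-n/2}e^{-|x|^2/2\lambda^2}\,1_{\{|x|^2=T\}}.\]
Then
\begin{equation}\label{circle}
\hat S(\xi)=4\pi\lambda^2\int_{\R/\Z}e(-\theta T)\,\Theta_\theta(\xi)\,d\theta,
\end{equation}
where
\[\Theta_\theta(\xi)=(2\pi\lambda^2)^{-n/2}\sum_{x\in\Z^n}e^{-|x|^2/2\lambda^2}e(\theta|x|^2+x\cdot\xi).\]
Write $\theta=a/p+u/(4\pi\lambda^2)$ with $\gcd(a,p)=1$. Poisson summation gives
\begin{equation}\label{poisson}
\Theta_\theta(\xi)=(1-iu)^{-n/2}\sum_{y\in\Z^n}g(a,p,y)\exp\Big(-\frac{2\pi^2\lambda^2|\xi-y/p|^2}{1-iu}\Big).
\end{equation}
Here $g(a,p,y)=p^{-n}\sum_{x\bmod p}e((a|x|^2+x\cdot y)/p)$ is a Gauss sum, and $|g|\le(\gcd(2,p)/p)^{n/2}$.

We split $\hat S=S_{\rm main}+S_{\rm err}$, where $S_{\rm main}$ is the part of \eqref{circle} coming from the two arcs $|u|\le1$ about $\theta=0$ and $\theta=1/2$.

\subsection{Estimating the main term}

For $\rho\ge0$ define the real number
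\[J(\rho)=\int_{-1}^1e^{-iun/2}(1-iu)^{-n/2}e^{-\rho/(1-iu)}\,du.\]
By \eqref{poisson}, the arc about $0$ contributes $\sum_{y\in\Z^n}J(2\pi^2\lambda^2|\xi-y|^2)$. Since $T$ is even and $|x|^2\equiv\sum_sx_s\pmod2$, the arc about $1/2$ contributes the same sum over $y\in\Z^n+(\frac12,\dots,\frac12)$.

Clearly $|J(\rho)|\le2e^{-\rho/2}$. We claim that, for some $a_n\in[n^{-1/2},1]$,
\begin{equation}\label{Jlower}
J(\rho)\ge a_ne^{-2\rho}-e^{-n/100}e^{-\rho/4}\qquad(\rho\ge0).
\end{equation}
For $\rho\ge n/20$ this follows from the bound on $|J|$, for any $a_n\le1$.

Let $\rho\le n/20$. Extending the integral to all of $\R$ changes it by at most $2\pi\,2^{-n/4}$, which is less than $e^{-n/100}e^{-\rho/4}$. Let $X$ be a standard Gaussian vector in $\R^n$, and let $|\zeta|^2=2\rho$. Then
\[(1-iu)^{-n/2}e^{-\rho/(1-iu)}=\E\,e^{iu|X|^2/2+i\zeta\cdot X}.\]
By Fourier inversion, the extended integral equals $a_n\E\big[e^{i\zeta\cdot X}\,\big|\,|X|^2=n\big]$. Here $a_n$ is $2\pi$ times the density of $|X|^2/2$ at $n/2$, so $a_n\sim2\sqrt{\pi/n}$ by Stirling's formula.

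The conditional expectation is a normalized Bessel function of order $n/2-1$. It equals $\prod_s(1-2\rho n/j_s^2)$, where the positive zeros $j_s$ of that Bessel function satisfy $j_s>n/2-1$ and $\sum_sj_s^{-2}=1/(2n)$; see \cite[Chapter XV]{Watson}. Each ratio $2\rho n/j_s^2$ is at most $1/2$. Since $1-x\ge e^{-2x}$ on $[0,1/2]$, the product is at least $e^{-2\rho}$. This proves \eqref{Jlower}.

The two sets of $y$ above are disjoint subsets of $\frac12\Z^n$. Summing over them, we obtain
\[S_{\rm main}\ge a_n\Phi_{1,\sqrt2\lambda}-e^{-n/100}\Phi_{2,\lambda/2},\qquad|S_{\rm main}|\le2\Phi_{2,\lambda/2}.\]
Put $\iota_0=(2,6)$. By \eqref{compare}, we have $\Phi_{1,\sqrt2\lambda}\ge H_{1,\ell}$ and $\Phi_{2,\lambda/2}\le e^{n/200}H^{\iota_0}$. Therefore
\begin{equation}\label{mainbound}
a_nH_{1,\ell}-e^{-n/200}H^{\iota_0}\le S_{\rm main}\le2e^{n/200}H^{\iota_0}.
\end{equation}

\subsection{Estimating the error term}

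By Dirichlet's theorem, each $\theta$ has a representation as above with $p\le\lambda$ and $|\theta-a/p|\le2/(p\lambda)$. Put $\omega=\sqrt{1+u^2}$. Then $p\omega\le27\lambda$.

Outside the two main arcs, either $p\ge3$ or $|u|>1$. In both cases $p\omega\ge\sqrt2$ and $(p\omega/\gcd(2,p))^3\ge p\omega$. So \eqref{poisson} and \eqref{compare} give
\[|\Theta_\theta|\le(p\omega)^{-n/6}\,\Phi_{p,\lambda/\omega}\le(p\omega)^{-n/6}(1+p\omega/\lambda)^nH_{p,\lambda/(2\omega)}.\]
For large $\lambda$ we have $1+p\omega/\lambda\le(p\omega)^{1/24}$. Indeed, the left side is at most $1+\lambda^{-1/2}$ if $p\omega\le\sqrt\lambda$, and at most $28$ otherwise.

Choose $h$ with $2^{h-1}<32\omega\le2^h$, and let $\iota=(p,h)$. Then $\iota\ne1$ and $H_{p,\lambda/(2\omega)}\le H^\iota$. Also $|\iota|\le64p\omega\le(p\omega)^{13}$. Hence
\[|\Theta_\theta|\le(p\omega)^{-n/8}H^\iota\le|\iota|^{-n/104}H^\iota.\]
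A given $\iota$ arises from at most $p$ values of $a$, and from a set of $u$ of measure at most $2^h$. Since $4\pi\lambda^2\,d\theta=du$, we conclude that
\begin{equation}\label{errbound}
|S_{\rm err}|\le\sum_{\iota\ne1}|\iota|^{1-n/104}H^\iota.
\end{equation}

Recall that $a_n\ge n^{-1/2}$. Combining \eqref{mainbound} and \eqref{errbound}, we find absolute constants $C$ and $\kappa>0$ such that
\[H_{1,\ell}-\sum_{\iota\ne1}|\iota|^{-\kappa n}H^\iota\le\frac{\hat S}{a_n}\le C^n\sum_\iota|\iota|^{-\kappa n}H^\iota.\]
Integrating against $|\widehat{1_F}|^2$ shows that $\Pi(z_1,z_2)=S(z_1-z_2)/a_n$ satisfies \eqref{lower} and \eqref{upper}. This proves Lemma \ref{sphere}. \qed

\section{Products of Simplices in Subsets of $[N]^d$}

\subsection{Dividing the coordinates into blocks}

We now prove Theorem \ref{main}. Consider a factor of $P$ with $k$ vertices and squared edge lengths $D_{ij}$. After dilating $P$, we may assume for every factor that the $D_{ij}$ are integers and that
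\begin{equation}\label{split}
D_{ij}=|v_i-v_j|^2+2(k-1)\qquad(i\ne j)
\end{equation}
for some points $v_1,\dots,v_k$. To see this, note that the Gram matrix of the edges at one vertex is positive definite. Subtracting $2(k-1)$ from each $D_{ij}$ changes that matrix by a fixed amount, so it stays positive definite if the dilation is large.

To this factor we assign one \emph{cell block}, carrying $k$ points. It is followed by one \emph{pair block}, carrying two points, for each $I\subset\{1,\dots,k\}$ with $|I|\in\{1,2\}$. List the blocks of all the factors as $b=1,\dots,B$, keeping this order within each factor. Let $k_b$ be the number of points carried by block $b$, and put $V=\prod_bk_b$.

Fix $\tau>0$ small enough for Lemma \ref{varn} to apply to the points $v_i$ of every factor, with $\eta=1/(4k)$. Let $C,\kappa,n_0,\ell_0$ be valid for all these instances of Lemma \ref{varn} and for Lemma \ref{sphere}. Choose powers of four $1=m_1\le m_2\le\dots\le m_B$ such that
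\begin{equation}\label{growth}
2^{\kappa m_b/4}\ge C^{2(m_1+\dots+m_{b-1})}.
\end{equation}
Put
\[m=\sum_bm_b,\qquad c=\frac{\kappa}{8Vm},\qquad n=\lfloor d/m\rfloor,\qquad n_b=m_bn.\]
All the constants so far depend only on $P$. We take $d_0$ large enough that
\begin{equation}\label{nlarge}
n\ge n_0,\qquad2^{\kappa n/4}\ge12\cdot6^B.
\end{equation}
In particular $\kappa n/2\ge2$ and $d\le2mn$. By fixing the last $d-mn$ coordinates suitably, we may assume that
\[A\subset[N]^{n_1}\times\dots\times[N]^{n_B}\quad\text{has density}\quad\delta\ge N^{-2cmn}.\]

Given weights $w_b$ on $k_b$ points of $\Z^{n_b}$, define
\[\Lambda(w_1,\dots,w_B)=\sum_{z^1,\dots,z^B}\ \prod_bw_b(z^b)\prod_{i_1\le k_1,\dots,i_B\le k_B}1_A(z^1_{i_1},\dots,z^B_{i_B}).\]
We allow $w_b$ to depend also on $z^1,\dots,z^{b-1}$.

If the points in every block except $b$ are fixed, the product of indicators equals $\prod_i1_F(z^b_i)$ for some $F\subset[N]^{n_b}$. Hence \emph{a linear inequality among the quantities $w[F]$, valid for all such $F$, can be applied in slot $b$ of $\Lambda$, provided no other weight depends on $z^b$.} We use this principle repeatedly.

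\subsection{Choosing the scale}

Let $q$ be a positive integer and $L$ an integer power of $2$. For a cell block, let $W_b$ be the cell weight at scale $(q,\ell_b)$ with $\ell_b=L/\sqrt{m_b}$. For a pair block, let $W_b$ be the heat weight at scale $(q,\ell_b)$ with $\ell_b=8L\sqrt{\tau/m_b}$. Define the energy
\[\En(q,L)=\Lambda(W_1,\dots,W_B).\]
Discarding all but one of the indicators and using Lemma \ref{basic}(a), we see that $\En(q,L)\le N^{mn}$.

Let $L_0$ be the least power of two for which every $\ell_b$ exceeds $N$. Then $L_0>N$, and every $\ell_b$ is $O_P(N)$ at $L=L_0$. Applying Hölder's inequality once in each block gives $\Lambda(1,\dots,1)\ge\delta^VN^{\sum_bk_bn_b}$. So Lemma \ref{basic}(c), applied in each slot, yields
\[\En(1,L_0)\ge C_1^{-n}\delta^VN^{mn},\]
where $C_1$ depends only on $P$.

Put $\sigma=\kappa n/2$. Our choice of $c$ gives $\delta^V\ge N^{-\sigma/2}$. Among all $(q,L)$ with $L\le L_0$, choose one that maximizes
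\[(L/q)^\sigma\,\En(q,L).\]
The maximum exists, because $\En$ is bounded and only finitely many of these scales have $L/q$ above any given positive number. Comparing with $(1,L_0)$, we get
\[L/q\ge C_1^{-2/\kappa}N^{1/2}.\]
By the choice of $N_0$, we may therefore assume that $L/q$ exceeds any given constant depending only on $P$. In particular, $\ell_b\ge\ell_0q$ for every $b$.

Fix this scale and write $\En=\En(q,L)>0$. Given refinements $\iota_1,\dots,\iota_B$, Lemma \ref{basic}(b) lets us replace each of them by their composite. Maximality then gives
\begin{equation}\label{smallloss}
\Lambda(W_1^{\iota_1},\dots,W_B^{\iota_B})\le\big(|\iota_1|\cdots|\iota_B|\big)^\sigma\,\En.
\end{equation}

\subsection{Correcting the approximate copies}

Let $t$ be a multiple of $4q^2$ with $|t-\tau nL^2|\le4q^2$. We will define weights $\Pi_b$, each $(C,\kappa)$-controlled by $W_b$, which detect copies of $\sqrt t\,P$.

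Fix a factor with $k$ vertices. In its cell block, let $\Pi_b$ be the weight of Lemma \ref{varn}. For $(z_1,\dots,z_k)$ in the support of this weight, put
\[\epsilon_{ij}=t|v_i-v_j|^2-|z_i-z_j|^2\qquad(i\ne j).\]
The $z_i$ are congruent modulo $2q$, and $|v_i-v_j|^2$ is an integer, so $\epsilon_{ij}\in4q^2\Z$. Since $n_b\ell_b^2=nL^2$ and $L/q$ is large,
\[|\epsilon_{ij}|\le\frac{\tau nL^2}{4k}+4q^2|v_i-v_j|^2\le\frac tk.\]
Define
\[T_{\{i\}}=t+\frac12\sum_{j\ne i}\epsilon_{ij},\qquad T_{\{i,j\}}=t-\frac12\epsilon_{ij}.\]
Each $T_I$ belongs to $2q^2\Z\cap[t/2,3t/2]$. A pair block has $n_b\ell_b^2=64\tau nL^2$, so Lemma \ref{sphere} applies there with any $T\in2q^2\Z\cap[\tau nL^2/4,4\tau nL^2]$.

In the pair block indexed by $I$, let $\Pi_b$ be the weight that Lemma \ref{sphere} gives for $T=T_I$. This weight depends on the points of the earlier cell block. If those points are outside the support of their own weight, we use $T=t$ instead.

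\begin{lemma}\label{exact}
If $\Lambda(\Pi_1,\dots,\Pi_B)>0$, then $A$ contains a congruent copy of $\sqrt t\,P$.
\end{lemma}
\begin{proof}
Choose a term of the sum that is positive. For a given factor, let $z_1,\dots,z_k$ be the points in its cell block, and let $z^I_1,z^I_2$ be the points in its pair block $I$. Define a point $x_i$ in the coordinates belonging to this factor as follows. In the cell block it equals $z_i$. In block $I$ it equals $z_1^I$ if $i\in I$, and $z_2^I$ otherwise.

Let $\chi_I$ be the function on pairs of distinct vertices that is $1$ if exactly one of them lies in $I$, and $0$ otherwise. Then $\sum_I\chi_I=2(k-1)$. Also, $\chi_{\{i\}}+\chi_{\{j\}}-\chi_{\{i,j\}}$ equals $2$ on the pair $\{i,j\}$ and $0$ on all other pairs. Using \eqref{split}, we obtain
\[|x_i-x_j|^2=|z_i-z_j|^2+\sum_IT_I\chi_I(i,j)=|z_i-z_j|^2+2(k-1)t+\epsilon_{ij}=tD_{ij}.\]
Different factors use disjoint sets of coordinates. Choosing one $x_i$ for each factor, in all possible ways, therefore gives a copy of $\sqrt t\,P$. Each of its points occurs among the indicators in $\Lambda$, and so lies in $A$.
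\end{proof}

\subsection{Comparing the main term with the error}

Put $s_b=n_1+\dots+n_b$, with $s_0=0$, and let
\[\Lambda_b=\Lambda(\Pi_1,\dots,\Pi_b,W_{b+1},\dots,W_B).\]
We prove by induction on $b$ that
\begin{equation}\label{induction}
\Lambda_b\ge2^{-b}C^{-s_b}\,\En.
\end{equation}
The case $b=0$ is the definition of $\En$.

For $b\ge1$, no other weight in $\Lambda_b$ depends on $z^b$. So \eqref{lower} gives
\[\Lambda_b\ge C^{-n_b}(\Lambda_{b-1}-R_b),\]
where
\[R_b=\sum_{\iota\ne1}|\iota|^{-\kappa n_b}\Lambda(\Pi_1,\dots,\Pi_{b-1},W_b^\iota,W_{b+1},\dots,W_B).\]
To estimate $R_b$, apply \eqref{upper} in the slots $b-1,b-2,\dots,1$, in that order. At each step the later weights are independent of the slot being treated. Then apply \eqref{smallloss}. Since $\sigma\le\kappa n_a/2$ for every block $a$, the sums \eqref{sums} give
\begin{align*}
R_b&\le C^{s_{b-1}}\,\En\sum_{\substack{\iota_1,\dots,\iota_b\\ \iota_b\ne1}}\ \prod_{a\le b}|\iota_a|^{-\kappa n_a/2}\\
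&\le12\cdot3^{b-1}\,C^{s_{b-1}}\,2^{-\kappa n_b/2}\,\En.
\end{align*}
By \eqref{growth} and \eqref{nlarge}, we have $2^{\kappa n_b/2}\ge12\cdot6^BC^{2s_{b-1}}$. Hence
\[R_b\le2^{-b}C^{-s_{b-1}}\,\En\le\tfrac12\Lambda_{b-1},\]
where the last step uses the induction hypothesis. This proves \eqref{induction}.

In particular $\Lambda_B>0$, and Lemma \ref{exact} completes the proof of Theorem \ref{main}. \qed

\section{Concluding Remarks}

Some hypothesis on $P$ is needed. One of the spheres centered at the origin contains at least $N^{d-2}/d$ points of $[N]^d$, and it contains no similar copy of a configuration that does not lie on a sphere. In particular, a three-point set with rational squared distances satisfies the conclusion of Theorem \ref{main} exactly when it is not collinear.

The constant $c$ cannot be taken uniform, even among triangles. This follows from a digit construction of the kind used in \cite{FSY}. Given $\varepsilon>0$, Behrend's example provides $K$ and a progression-free set $G\subset\{0,\dots,K-1\}$ with $|G|\ge(10K)^{1-\varepsilon/2}$. Let $F$ be the set of $x\in[N]$ such that all the digits of $x-1$ in base $10K$ lie in $G$, where we use $\lfloor\log_{10K}N\rfloor$ digits. Then $|F|\ge N^{1-\varepsilon}$ for large $N$. Looking at the highest digit in which $x,y,z\in F$ do not all agree, we find
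\[|x+z-2y|\ge|x-z|/(4K).\]
Summing squares over the coordinates gives the same inequality on $F^d$, for every $d$. So $F^d$ has at least $N^{(1-\varepsilon)d}$ points and contains no triangle similar to the one with vertices $(\pm1,0)$ and $(0,1/(8K))$.

The value of $c$ obtained here is very small, mainly because of \eqref{growth}. We do not know the best exponent for the equilateral triangle or the square. Nor do we know whether the theorem extends to all configurations with rational squared distances that lie on a sphere.

\end{document}
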